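\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathsf H}
\newcommand{\bC}{\mathsf C}
\newcommand{\oh}{\mathsf h}
\newcommand{\oc}{\mathsf c}
\newcommand{\oF}{\mathsf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[A short proof of the finite-volume FK scaling limit]{A short proof of the finite-volume scaling limit for critical Fortuin--Kasteleyn planar maps}
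\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwynne and Sun (2015) showed that the lattice walk encoding a critical Fortuin--Kasteleyn planar map with $n$ edges and parameter $q\in(0,4)$ converges to a correlated Brownian excursion in the quadrant. We give a short proof, in which the only limit theorem assumed about the model is Sheffield's invariance principle for the unconditioned walk. The new ingredient is an exact count of the substacks of a given stack of burgers which a given word consumes completely. It yields a local limit theorem for the probability of emptying a stack at a prescribed time, and the scaling limit follows from the Markov property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Sheffield's inventory model~\cite{She16} uses five letters: two \emph{burgers} $\bH,\bC$, the corresponding \emph{orders} $\oh,\oc$, and a \emph{flexible order} $\oF$. As a word is read from left to right, each burger is put on top of a stack. The order $\oh$ removes the highest $\bH$, the order $\oc$ removes the highest $\bC$, and $\oF$ removes the highest burger of either type. An order which finds no suitable burger stays unfilled. The \emph{reduced word} $\cR(w)$ lists the unfilled orders of $w$ and then its leftover burgers, each in their original order. It satisfies $\cR(ww')=\cR(\cR(w)\cR(w'))$.

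Fix $p\in(0,1/2)$, let $(X_i)_{i\in\ZZ}$ be iid letters with
\[
\PP(\bH)=\PP(\bC)=\frac14,\qquad \PP(\oh)=\PP(\oc)=\frac{1-p}4,\qquad \PP(\oF)=\frac p2,
\]
and write $X(i,j):=\cR(X_i\cdots X_j)$. Conditioned on the event
\[
\cE_n:=\{X(1,2n)=\emptyset\},
\]
the word $X_1\cdots X_{2n}$ encodes a rooted planar map with $n$ edges decorated by the critical Fortuin--Kasteleyn (FK) model with $q=4p^2/(1-p)^2\in(0,4)$~\cite[Section~4]{She16}.

The numbers of burgers of the two types form a non-Markovian walk on $\ZZ^2$. Sheffield proved that without conditioning it converges to a correlated Brownian motion, the one which encodes an infinite-volume Liouville quantum gravity (LQG) surface in~\cite{DMS21}. Gwynne, Mao and Sun~\cite{GMS19} treated the walk conditioned to stay in the quadrant, and Gwynne and Sun~\cite{GS17} added a conditioning on an interior endpoint. In~\cite{GS15}, Gwynne and Sun proved that the walk conditioned on $\cE_n$ converges to the Brownian excursion in the quadrant, which encodes the LQG sphere~\cite{MS19}. This theorem is an input to recent work on the geometry of FK maps, such as~\cite{OAI26}. We know of no proof other than the original one.

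For walks with independent increments, one obtains such a theorem by combining convergence to a meander with a local limit theorem for the last part of the path~\cite{CC13,DW20}. Gwynne and Sun describe this plan in~\cite[Section~1.3]{GS15}. They set it aside because flexible orders make $\cE_n$ depend on the arrangement of the burgers in the stack, and not just on their numbers. Instead they re-root the map to find large nested loops, and pass through several intermediate conditionings. Their argument uses the local estimates of~\cite{GS17}, conformal loop ensembles on LQG surfaces, and a paper of Gwynne and Miller which is cited as in preparation.

We show that the direct plan does work. The effect of the arrangement is given by an exact counting formula, and in the limit it is a bounded factor which depends only on the bottom of the stack. We use no planar maps and no LQG. The proof of the main theorem takes nothing from~\cite{GS15,GS17} as known, and what it needs from~\cite{GMS19} is reproved in the appendix.

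\subsection{Notation and preliminaries}

\subsubsection{Basic notation}
We write $\NN=\{0,1,2,\dots\}$ and $Q=(0,\infty)^2$. The symbol $|\cdot|$ denotes the length of a word or the $\ell^1$ norm of a vector. We write $a\preceq b$ if $a\le Cb$ for a constant $C$ depending only on $p$ and on exponents which have been fixed.

\subsubsection{Words and stacks}
For a word $w$, let $\cC(w)$ be its number of burgers minus its number of orders. Let $\ff(w)$ be the number of $\oF$'s in $\cR(w)$, and let
\[
\Delta(w):=(\#\bH-\#\oh,\ \#\bC-\#\oc),\qquad\text{with the letters counted in }\cR(w).
\]
We call $w$ \emph{order-free} if $\cR(w)$ has no orders, and \emph{burger-free} if $\cR(w)$ has no burgers. The first property passes to prefixes, the second to suffixes, and both to concatenations. Put
\[
a_n:=\PP(X_1\cdots X_n\text{ is order-free}),\qquad b_n:=\PP(X_1\cdots X_n\text{ is burger-free}).
\]

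\begin{defn}
A \emph{stack} is a finite word in $\bH$ and $\bC$, with its bottom on the left. For a stack $s$ and a word $w$, let $s\cdot w:=\cR(sw)$ if $sw$ is order-free. Otherwise let $s\cdot w:=\dagger$, an absorbing state. We say that $w$ \emph{clears} $s$ if $s\cdot w=\emptyset$. For $\zeta\in\NN^2$, let $o^\zeta:=\oh^{\zeta_1}\oc^{\zeta_2}$.
\end{defn}

A word which clears $s$ is burger-free and has $\cC(w)=-|s|$. In particular $|w|\equiv|s|$ modulo $2$.

\subsubsection{The walk}
Almost surely each order $X_i$ removes some burger $X_{\phi(i)}$ with $\phi(i)<i$~\cite[Proposition~2.2]{She16}. Let $D=(d,d^*)$ be the two-sided walk with $D(0)=0$ whose step $D(i)-D(i-1)$ is $(1,0)$ if $X_i=\bH$, is $(-1,0)$ if $X_i$ removes an $\bH$, and is $(0,\pm1)$ in the corresponding cases for $\bC$. Interpolate linearly and set $Z^n(t):=n^{-1/2}D(nt)$. Let $Z=(U,V)$ be a two-sided Brownian motion with
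\[
\operatorname{Var}U(t)=\operatorname{Var}V(t)=\frac{1-p}2|t|,\qquad \operatorname{Cov}(U(t),V(t))=\frac p2|t|.
\]
Thus $U+V$ and $U-V$ are independent, with variances $|t|$ and $(1-2p)|t|$.

\begin{thm}[{\cite[Theorem 2.5]{She16}}]\label{thm-shef}
$Z^n$ converges in law to $Z$, uniformly on compact sets.
\end{thm}

For $i\le j$, the reduced word $X(i+1,j)$ contains
\begin{equation}\label{eqn-dict}
d(j)-\min_{[i,j]}d\ \text{ letters $\bH$}\qquad\text{and}\qquad d(i)-\min_{[i,j]}d\ \text{ orders which remove an $\bH$ in $X$},
\end{equation}
and likewise for $\bC$ and $d^*$. By Theorem~\ref{thm-shef}, therefore,
\begin{equation}\label{eqn-tight}
n^{-1/2}\max_{1\le i\le j\le n}|X(i,j)|\quad\text{is tight.}
\end{equation}
The process $d+d^*$ is a simple random walk. We will control it near the corner of $Q$ by dyadic chaining.

\begin{lem}\label{lem-chain}
For each $n$, let $E_n$ be an event and $S$ a simple random walk started at $0$. Let $G_l$ be the event that $\max_{2^l\le i\le2^{l+1}}|S_i-S_{2^l}|>(2^ln)^{1/4}$. Suppose that for some constant $C$ we have $\PP(G_l\mid E_n)\le C(n2^{-l})^C\,\PP(G_l)$ whenever $2\le 2^{l+1}\le n$. Then for each $\ep>0$,
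\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\max_{i\le\delta n}|S_i|>\ep\sqrt n\ \Big|\ E_n\Big)=0.
\]
\end{lem}
\begin{proof}
Hoeffding's maximal inequality gives $\PP(G_l)\le2\exp(-\frac12(n2^{-l})^{1/2})$. So the sum of $\PP(G_l\mid E_n)$ over $2^l\le\delta n$ tends to $0$ with $\delta$, uniformly in $n$. If none of these events occurs, then $\max_{i\le\delta n}|S_i|\preceq1+\delta^{1/4}\sqrt n$.
\end{proof}

\subsection{Statements of main results}

Let $\dot Z$ be the excursion of $Z$ in $Q$ from $0$ to $0$ of duration $2$. Its definition is recalled in Section~\ref{sec-bm}. Our goal is the following theorem, which is~\cite[Theorem~1.8]{GS15}.

\begin{thm}\label{thm-main}
For each $p\in(0,1/2)$, the conditional law of $Z^n|_{[0,2]}$ given $\cE_n$ converges as $n\to\infty$ to the law of $\dot Z$, in the uniform topology.
\end{thm}

The proof also gives the following estimates.

\begin{thm}\label{thm-prob}
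There is a constant $c=c(p)>0$ such that $\PP(\cE_n)\sim c\,a_nb_n/n$. Moreover, for each $\delta\in(0,1)$ there is a $C_\delta<\infty$ such that $\PP(A\mid\cE_n)\le C_\delta\PP(A)$ for all $n$ and all events $A$ determined by $(X_i)_{\delta n\le i\le(2-\delta)n}$.
\end{thm}

By Proposition~\ref{prop-meander} below, $\PP(\cE_n)$ is then regularly varying with index $-1-2\mu$, where $\mu$ is defined in~\eqref{eqn-mu}. This refines the estimate $n^{-1-2\mu+o(1)}$ of~\cite{GS17}, where an analytic route to sharper asymptotics is also discussed.

The second assertion transfers limit theorems from infinite to finite volume. We illustrate this with cone times. For $a,r\in(0,2)$, let
\begin{align*}
\tau_n^{a,r}&:=2\wedge n^{-1}\inf\{i\ge an: X_i=\oF,\ i-\phi(i)\ge rn-1\},\\
\tau^{a,r}(\dot Z)&:=2\wedge\inf\{t\ge a\vee r:\dot Z([t-r,t])\subset\dot Z(t)+\overline Q\}.
\end{align*}

\begin{cor}\label{cor-cone}
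The convergence in Theorem~\ref{thm-main} holds jointly with $\tau_n^{a,r}\to\tau^{a,r}(\dot Z)$, for any finite set of pairs $(a,r)$.
\end{cor}

This is the statement from which~\cite[Section~6.5]{GS15} derives its theorem on cone times, by repeating an argument of~\cite{GMS19}. We do not redo that last step. Unlike the two theorems, the corollary uses the infinite-volume cone time theorem of~\cite{GMS19}.

\subsection{Outline}

Given the stack $s$ at some intermediate time, $\cE_n$ is the event that the remaining letters clear $s$. So we need the asymptotics of
\[
\rho_n(s):=\PP(X_1\cdots X_n\text{ clears }s).
\]
The idea is to insert extra orders $o^\zeta$ near the start of the word and to average over $\zeta$ in a square of side $\eta\sqrt n$, where $\eta$ is small. The insertion hardly changes $\rho_n(s)$. The averaging replaces an exact condition by the \emph{number} of $\zeta$ which satisfy it, and this number can be computed.

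Section~\ref{sec-bm} collects facts about meanders. In Section~\ref{sec-count} we show that the number in question is essentially one plus the number of certain special flexible orders, which we call ties. In Section~\ref{sec-insert} we justify the insertion. Here we borrow from~\cite{GS17} the device of reading the word backward in iid blocks with no unfilled $\oF$, although we cut the blocks at different times.

In Section~\ref{sec-local} we combine these two steps. A tie is itself a clearing event for a shorter word, so we get a recursive inequality for $\sup_s\rho_n(s)$. It closes because $\mu>1/2$, that is, because $p<1/2$. It also shows that only ties near the end of the word matter, and a local limit theorem follows. Section~\ref{sec-conclusion} completes the proofs.

\section{Conditioned Brownian motion and conditioned words}\label{sec-bm}

A linear map takes $Z$ to a standard planar Brownian motion and $Q$ to a wedge of angle $\pi/(2\mu)$, where
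\begin{equation}\label{eqn-mu}
\mu:=\frac{\pi}{2\arccos(-p/(1-p))}\in(1/2,1).
\end{equation}
Let $\PP^z$ be the law of $Z$ started from $z$, and let $T$ be its exit time from $Q$. The following facts are classical; see~\cite{Shi85} and~\cite{Gar09}.
\begin{enumerate}
\item[(B1)] As $z\to0$ in $Q$, the law of $Z|_{[0,1]}$ under $\PP^z(\,\cdot\mid T>1)$ converges weakly to the law of a continuous process $\wh Z$, the \emph{meander}. Also, $\PP^z(T>t\mid T>1)\to t^{-\mu}$ for $t\ge1$.
\item[(B2)] For $t\in(0,1]$ we have $\wh Z(t)\in Q$ a.s. Given $\wh Z|_{[0,t]}$, the rest of the path has law $\PP^{\wh Z(t)}(\,\cdot\mid T>1-t)$.
\item[(B3)] $\wh Z(1)$ has a density $f$, which is proportional to $r^{2\mu}e^{-r^2/2}\sin(2\mu\vartheta)$ in the polar coordinates of the wedge. In particular $f$ is bounded, continuous, and positive on $Q$.
\end{enumerate}
We write $\wh Z^t:=\sqrt t\,\wh Z(\cdot/t)$ for the meander of duration $t$.

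As in~\cite{GS15}, the excursion $\dot Z$ is the process constructed in~\cite[Section~3]{MS19}. It is shown there to be the unique (in law) continuous process on $[0,2]$ with $\dot Z(0)=\dot Z(2)=0$ and the following two properties.
\begin{enumerate}
\item[(E1)] For each $t\in(0,2)$, a.s.\ $\dot Z(t)\in Q$.
\item[(E2)] For $0<t_1<t_2<2$, the conditional law of $\dot Z|_{[t_1,t_2]}$ given the rest of the path is that of a bridge of $Z$ from $\dot Z(t_1)$ to $\dot Z(t_2)$ conditioned to stay in $Q$.
\end{enumerate}

The discrete counterpart of (B1) is due to Gwynne, Mao and Sun~\cite{GMS19}. It involves no conditioning on an endpoint. We derive it from Theorem~\ref{thm-shef} in Appendix~\ref{sec-app}.

\begin{prop}\label{prop-meander}
Let $w=X_1\cdots X_n$.
\begin{enumerate}[(i)]
\item The sequences $a_n$ and $b_n$ are regularly varying with index $-\mu$.
\item Given that $w$ is order-free, $Z^n|_{[0,1]}$ converges in law to $\wh Z$.
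\item Given that $w$ is burger-free, $n^{-1/2}(-\Delta(w),\ff(w))$ converges in law to $(\wh Z(1),0)$.
\end{enumerate}
\end{prop}

Since $\mu<1$, Potter's bounds and Karamata's theorem~\cite[Section~1.5]{BGT87} give
\begin{equation}\label{eqn-rv}
b_j\preceq\frac nj\,b_n\quad(1\le j\le n),\qquad\sum_{j<n}b_j\preceq nb_n,\qquad\sum_{j\ge0}a_j=\infty.
\end{equation}

\section{Counting the stacks cleared by a word}\label{sec-count}

This section is deterministic. We extend a stack $s$ upward to the infinite word $\bar s:=s\bH\bC\bH\bC\cdots$. The extension serves only to supply infinitely many burgers of each type.

\begin{defn}
A \emph{tie} for $(s,w)$ is a factorization $w=w'\oF w''$ in which $w'$ is burger-free and $w''$ clears a finite, possibly empty, prefix of $\bar s$. Its \emph{length} is $|w''|$. Let
\[
K(s,w):=\one\{w\text{ is burger-free}\}+\#\{\text{ties for }(s,w)\}.
\]
Define $K_L(s,w)$ in the same way, counting only the ties of length less than $L$.
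\end{defn}

If a tie exists then $w$ is burger-free, so $K(s,w)=0$ for all other words. Also, $K_L(s,w)$ depends on $s$ only through the first $L$ letters of $\bar s$. The goal of this section is the following count.

\begin{prop}\label{prop-count}
Let $s$ be a stack and let $u,w$ be words with $\ff(u)=0$. Put
\[
A:=\{\zeta\in\NN^2:o^\zeta uw\text{ clears }s\},\qquad x:=\Delta(s)+\Delta(u)+\Delta(w).
\]
\begin{enumerate}[(i)]
\item We have $\#A\le K(s,w)$, and $|\zeta-x|\le\ff(w)$ for each $\zeta\in A$.
\item If both coordinates of $x$ are at least $\ff(w)$, and both coordinates of $-\Delta(w)$ are at least $|\cR(u)|+L$, then $\#A\ge K_L(s,w)$.
\end{enumerate}
\end{prop}

For $z\in\NN^2$, let $\bar s|z$ be the stack obtained from $\bar s$ by keeping only its lowest $z_1$ letters $\bH$ and its lowest $z_2$ letters $\bC$. The proposition rests on an exact identity.

\begin{lem}\label{lem-count}
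The number of $z\in\NN^2$ such that $w$ clears $\bar s|z$ equals $K(s,w)$.
\end{lem}
\begin{proof}
Both numbers vanish unless $w$ is burger-free, so assume that it is. The $\oF$'s of $\cR(w)$ correspond to the factorizations $w=w'\oF w''$ with $w'$ burger-free, and for these $\cR(w)=\cR(w')\oF\cR(w'')$. Hence neither number changes when $w$ is replaced by $\cR(w)$, and we may assume that $w$ consists of orders.

Let $I(w)$ be the set of $z$ being counted. We use induction, adding letters on the left. We have $I(\emptyset)=\{0\}$, $I(\oh w)=I(w)+(1,0)$ and $I(\oc w)=I(w)+(0,1)$, and adding $\oh$ or $\oc$ does not change $K$.

The letter $\oF$ turns $\bar s|z'$ into $\bar s|z$ in two possible ways. Either $z'=z+(1,0)$ and the lowest $\bH$ omitted from $\bar s|z$ lies above all of $\bar s|z$ in $\bar s$, or the same holds with $(0,1)$ and $\bC$. If $\bar s|z$ is a prefix of $\bar s$, both ways occur. If not, exactly one occurs. Indeed, suppose that the top letter of $\bar s|z$ is an $\bH$. Every omitted $\bH$ lies above it. Since $\bar s|z$ is not a prefix, some omitted letter lies below it, and this letter must be a $\bC$.

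All the stacks cleared by $w$ have length $|w|$, so at most one of them is a prefix of $\bar s$. Therefore
\[
\#I(\oF w)-\#I(w)=\one\{w\text{ clears a prefix of }\bar s\}=K(s,\oF w)-K(s,w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-count}]
Let $A'$ be the set of vectors $\zeta=\Delta(s)-z$, where $z\in\NN^2$ and $uw$ clears $\bar s|z$. By Lemma~\ref{lem-count}, $\#A'=K(s,uw)$. For $\zeta\in\NN^2$ we have $s\cdot o^\zeta=\bar s|(\Delta(s)-\zeta)$ if $\Delta(s)-\zeta\in\NN^2$, and $s\cdot o^\zeta=\dagger$ otherwise. Thus $A=A'\cap\NN^2$.

For $\zeta\in A'$ the word $(\bar s|z)\cR(u)\cR(w)$ reduces to $\emptyset$. So the coordinates of $x-\zeta=z+\Delta(u)+\Delta(w)$ are the numbers of burgers of each type removed by its $\oF$'s. Hence $|x-\zeta|=\ff(w)$.

In a tie for $(s,uw)$ the marked $\oF$ is unfilled in $uw$. Since $\ff(u)=0$ it lies in $w$, and so it gives a tie for $(s,w)$. Thus $K(s,uw)\le K(s,w)$, which proves (i).

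For (ii) we may assume that $w$ is burger-free. The first hypothesis gives $A'\subset\NN^2$, so $\#A=K(s,uw)$. Let $w=w'\oF w''$ be a tie of length less than $L$. By the second hypothesis, $\cR(w')$ contains at least $|\cR(u)|$ copies of each of $\oh$ and $\oc$. So $uw'$ is burger-free, and we have a tie for $(s,uw)$. For the same reason $uw$ is burger-free. Thus $K(s,uw)\ge K_L(s,w)$.
\end{proof}

\section{Inserting a few orders}\label{sec-insert}

In this section we show that a small multiple of $\sqrt m$ orders can be inserted into a random word of length $m$ almost without changing how it acts on stacks.

\begin{prop}\label{prop-insert}
For each $\ep>0$ there is a $\lambda=\lambda(\ep)\in(0,1)$ such that the following holds for all large $m$. There is a factorization $X_1\cdots X_m=vu$, determined by $X_1\cdots X_m$, such that $\ff(u)=0$ and
\[
d_{\mathrm{TV}}\big(s\cdot vu,\ s\cdot vo^\zeta u\big)\le\ep
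\]
for every stack $s$ and every $\zeta\in\NN^2$ with $|\zeta|$ even and $|\zeta|\le\lambda\sqrt m$. Here $d_{\mathrm{TV}}$ is the total variation distance between the laws.
\end{prop}

Let $\sigma_k$ be the shortest suffix of $\cdots X_{-1}X_0$ with $\cC(\sigma_k)=k$. By the strong Markov property it is a concatenation of $k$ iid copies of $\sigma_1$, which we call \emph{blocks}. Every nonempty prefix of a block has $\cC\ge1$, so its reduction contains a burger. Hence each $\oF$ is filled inside its own block. It follows that $\ff(\sigma_k)=0$, that $\Delta$ is additive over blocks, and that the coordinates of $\Delta(\sigma_k)=-D(-|\sigma_k|)$ add up to $k$. We write $\Delta_1$ for the first coordinate.

\begin{lem}\label{lem-blocks}
\leavevmode
\begin{enumerate}[(i)]
\item The sequences $|\sigma_k|/k^2$ and $|\cR(\sigma_k)|/k$ are tight.
\item For each $\ep>0$ there is a $\beta>0$ such that for large $k$, with probability at least $1-\ep$, the word $\cR(\sigma_k)$ contains at least $\beta k$ copies of each of $\oh$ and $\oc$.
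\item Let $\zeta\in\NN^2$ have $|\zeta|$ even and put $k'=k-|\zeta|$. As $k\to\infty$ and $|\zeta|/k\to0$,
\[
d_{\mathrm{TV}}\Big(\big(|\sigma_k|,\Delta(\sigma_k)-\zeta\big),\ \big(|\sigma_{k'}|,\Delta(\sigma_{k'})\big)\Big)\to0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau_t$ be the first positive time at which $U+V$ hits $t$. Theorem~\ref{thm-shef}, read backward in time, gives
\begin{equation}\label{eqn-block}
\big(k^{-2}|\sigma_k|,\ k^{-1}\Delta_1(\sigma_k)\big)\to(\tau_1,U(\tau_1))\quad\text{in law.}
\end{equation}
Together with~\eqref{eqn-tight} this proves (i). Given $\tau_1$, the variable $U(\tau_1)$ is Gaussian with mean $1/2$ and variance $(1-2p)\tau_1/4$. So the limit in~\eqref{eqn-block} has a density, and $\PP(U(\tau_1)<0)>0$.

For (ii), let $S_j$ be the sum of $\Delta_1$ over the leftmost $j$ blocks of $\sigma_k$. Then $\cR(\sigma_k)$ contains at least $-\min_{j\le k}S_j$ letters $\oh$. By~\eqref{eqn-block} and the independence of the blocks, $(S_{\lfloor tk\rfloor}/k)_{t\le1}$ converges to $(U(\tau_t))_{t\le1}$ in finite-dimensional distributions. By scaling, $\PP(U(\tau_t)<0)$ does not depend on $t$. So with positive probability $U(\tau_{1/j})<0$ for infinitely many $j$, and by Blumenthal's zero-one law this probability is one. For large $J$ and small $\beta$, we thus have $\min_{j\le J}U(\tau_{1/j})<-\beta$ with probability greater than $1-\ep/2$. The same argument applies to $\oc$.

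For (iii) we use a local limit theorem. It is a case of~\cite{Don91}, but the usual Fourier proof is short. The vector $\Sigma_k:=(\frac12(|\sigma_k|-k),\Delta_1(\sigma_k))$ is a sum of $k$ iid vectors in $\ZZ^2$. Let $\varphi$ be their characteristic function. The blocks $\bC$, $\bH$ and $\bC\bH\oh$ give the values $(0,0)$, $(0,1)$ and $(1,0)$, so $|\varphi|<1$ on $[-\pi,\pi]^2\setminus\{0\}$. By~\eqref{eqn-block}, $\varphi(\omega_1/k^2,\omega_2/k)^k$ converges locally uniformly to a continuous function whose modulus is less than $1$ away from the origin.

Put $\|\omega\|:=|\omega_1|^{1/2}+|\omega_2|$. For small $\omega\ne0$ take $k=\lceil1/\|\omega\|\rceil$. Then $\|(k^2\omega_1,k\omega_2)\|\in[1,2]$, so $|\varphi(\omega)|^k$ is bounded away from $1$. Hence there is a $c>0$ with $|\varphi(\omega)|\le e^{-c\|\omega\|}$ on $[-\pi,\pi]^2$. Fourier inversion and dominated convergence now give a continuous density $g$ such that
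\[
k^3\,\PP(\Sigma_k=(i,j))=g(i/k^2,j/k)+o(1)\quad\text{uniformly in }(i,j)\in\ZZ^2.
\]
Summing over $|i|\le Mk^2$ and $|j|\le Mk$ and letting $M\to\infty$, we see that the total variation distance between $\Sigma_k+(|\zeta|/2,-\zeta_1)$ and $\Sigma_{k'}$ tends to $0$. The two variables in (iii) are the images of these under $(i,j)\mapsto(2i+k',(j,k'-j))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-insert}]
Let $l=\lfloor\gamma\sqrt m\rfloor$ and $k=\lfloor\gamma'l\rfloor$, where $\gamma,\gamma'\in(0,1)$. Let $u$ be the shortest suffix of $X_1\cdots X_m$ with $\cC(u)=l$, or the empty word if there is none. Then $\ff(u)=0$.

Take three independent objects: an iid word $y$ of length $m$, a copy $u_0$ of $\sigma_l$, and a pair $(\sigma,\wt\sigma)$ of copies of $\sigma_k$ and $\sigma_{k-|\zeta|}$, coupled optimally for the variables in Lemma~\ref{lem-blocks}(iii). By the strong Markov property, the last $m$ letters of $y\sigma u_0$ have the law of $X_1\cdots X_m$, and so do the last $m$ letters of $y\wt\sigma u_0$. Choose $\gamma$, then $\gamma'$, and then $\lambda$ small enough. By Lemma~\ref{lem-blocks}, for large $m$ the following hold together with probability at least $1-\ep$:
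\begin{itemize}
\item $|\sigma u_0|\le m$;
\item $\cR(u_0)$ contains at least $|\cR(\sigma)|\vee|\cR(\wt\sigma)|$ copies of each of $\oh$ and $\oc$;
\item $|\wt\sigma|=|\sigma|$ and $\Delta(\wt\sigma)=\Delta(\sigma)-\zeta$.
\end{itemize}
On this event the two words of length $m$ are $y'\sigma u_0$ and $y'\wt\sigma u_0$, with the same $y'$. The first has $v=y'\sigma$ and $u=u_0$.

Now compare $\cR(\sigma o^\zeta u_0)$ with $\cR(\wt\sigma u_0)$. Neither contains an $\oF$. By the second condition, the burgers of each are exactly those of $\cR(u_0)$. By the third they have the same $\Delta$, hence the same numbers of $\oh$'s and of $\oc$'s. The letters $\oh$ and $\oc$ commute in their action on stacks, so $s\cdot y'\sigma o^\zeta u_0=s\cdot y'\wt\sigma u_0$ for every $s$. This is the required coupling.
\end{proof}

\section{Local estimates for clearing a stack}\label{sec-local}

Fix $\theta\in(0,\mu-1/2)$. Recall that $\rho_n(s)$ is the probability that $X_1\cdots X_n$ clears $s$, and define
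\[
r_n:=\sup_s\rho_n(s),\qquad g_j(s):=\PP(X_1\cdots X_j\text{ clears a prefix of }\bar s),\qquad\chi(s):=1+\frac p2\sum_{j\ge0}g_j(s).
\]
This section has two results, a uniform upper bound and a local limit theorem.

\begin{prop}\label{prop-upper}
For $n\ge1$ we have $r_n\preceq b_n/n$ and $\sup_sg_n(s)\preceq n^{-1-\theta}$.
\end{prop}

Since $g_j(s)$ depends only on the first $j$ letters of $\bar s$, it follows that $\chi$ is bounded and that
\begin{equation}\label{eqn-chi}
|\chi(s)-\chi(s')|\preceq(1+L)^{-\theta}\quad\text{if $s$ and $s'$ have a common prefix of length $L$.}
\end{equation}

\begin{prop}\label{prop-llt}
Let $\mathcal K\subset Q$ be compact. Uniformly over stacks $s$ with $|s|\equiv n$ modulo $2$ and $\Delta(s)/\sqrt n\in\mathcal K$,
\[
\rho_n(s)=\frac{2b_n}n\Big(\chi(s)f\big(\Delta(s)/\sqrt n\big)+o(1)\Big).
\]
\end{prop}

\subsection{Averaging over insertions}

Both proofs use the following setup. Fix $\ep>0$ and let $\lambda=\lambda(\ep)$. For large $m<n$, write $X_1\cdots X_m=vu$ as in Proposition~\ref{prop-insert} and put $w:=X_{m+1}\cdots X_n$. Let $\eta>0$ be a constant with $2\eta\sqrt n\le\lambda\sqrt m$, and set
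\[
W:=\{\zeta\in\NN^2\cap[0,\eta\sqrt n]^2:|\zeta|\text{ is even}\},\qquad N:=\#\{\zeta\in W:vo^\zeta uw\text{ clears }s\}.
\]
Then $\#W\sim\eta^2n/2$. The word $w$ is independent of $(v,u)$. With $\rho_{n-m}(\dagger):=0$, the function $\rho_{n-m}$ takes values in $[0,r_{n-m}]$. We apply Proposition~\ref{prop-insert} to this function and average over $\zeta\in W$, to get
\begin{equation}\label{eqn-average}
\Big|\rho_n(s)-\frac{\EE N}{\#W}\Big|\le\ep\,r_{n-m},\qquad\qquad\frac{\EE[N\mid v,u]}{\#W}\le r_{n-m}.
\end{equation}

The three factors in a tie of given length are independent, so
\begin{equation}\label{eqn-EK}
\EE K(s,X_1\cdots X_n)=b_n+\frac p2\sum_{j=0}^{n-1}b_{n-1-j}\,g_j(s),
\end{equation}
where the $j$th term accounts for the tie of length $j$. We will bound this sum by means of
\begin{equation}\label{eqn-conv}
\sum_{L\le j<n}b_{n-1-j}\,j^{-1-\theta}\preceq L^{-\theta}b_n\qquad(L\ge1).
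\end{equation}
To check~\eqref{eqn-conv}, assume $n>L$. For $j\le n/2$ we have $b_{n-1-j}\preceq b_n$. The other terms add up to $\preceq n^{-1-\theta}\sum_{i<n}b_i\preceq n^{-\theta}b_n$, by~\eqref{eqn-rv}.

\subsection{Upper bound}

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
Let $R_n:=\max_{1\le j\le n}jr_j/b_j$, so that $R_n\ge R_1>0$. Fix $\alpha>0$ with $\theta+\alpha<\mu-1/2$. The word $\bar s$ has one prefix of each length, and a word which clears a prefix longer than $j^{1/2+\alpha}$ has $\cC<-j^{1/2+\alpha}$. By Hoeffding's inequality and the regular variation of $b_j$,
\begin{equation}\label{eqn-g}
g_j(s)\le(j^{1/2+\alpha}+1)r_j+e^{-j^{2\alpha}/2}\preceq R_j\,j^{-1-\theta}\qquad(j\ge1).
\end{equation}
So it is enough to show that $R_n$ is bounded.

Take $m=\lfloor n/2\rfloor$ and $\eta=\lambda/4$ in the setup above. If $s\cdot v=\dagger$ then $N=0$. Otherwise $N\le K(s\cdot v,w)$ by Proposition~\ref{prop-count}(i). In~\eqref{eqn-EK}, bound $g_j$ by $1$ for $j<L$ and by~\eqref{eqn-g} for $j\ge L$. With~\eqref{eqn-conv}, this gives
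\[
\EE N\le\sup_{s'}\EE K(s',w)\preceq b_n\big(L+L^{-\theta}R_{n-1}\big)\qquad(n\ge4L).
\]
Insert this in~\eqref{eqn-average} and take the supremum over $s$. For all large $n$ we get
\[
\frac{nr_n}{b_n}\le C\ep R_{n-1}+C\eta^{-2}\big(L+L^{-\theta}R_{n-1}\big),
\]
where $C$ does not depend on $\ep$, $L$ or $n$. Choose $\ep$ with $C\ep\le1/4$, which fixes $\eta$. Then choose $L$ with $C\eta^{-2}L^{-\theta}\le1/4$. Now $nr_n/b_n\le\frac12R_{n-1}+C'$ for a constant $C'$. Hence $R_n\le\max(R_{n-1},2C')$ for all large $n$, and $R_n$ is bounded.
\end{proof}

\subsection{Local limit theorem}

\begin{proof}[Proof of Proposition~\ref{prop-llt}]
Let $\ep$ be small, depending on $\mathcal K$, and take $m=\lfloor\ep n\rfloor$ and $\eta=\lambda\sqrt\ep/4$. We write $o_\ep(1)$ for a quantity which tends to $0$, uniformly in $s$, when first $n\to\infty$ and then $\ep\to0$.

Call $(v,u)$ \emph{good} if $|\cR(v)|+|\cR(u)|\le\ep^{1/3}\sqrt n$. By~\eqref{eqn-tight} this has probability $1-o_\ep(1)$. In view of~\eqref{eqn-average} and Proposition~\ref{prop-upper}, it suffices to show that, uniformly over good $(v,u)$,
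\begin{equation}\label{eqn-goal}
\frac{\EE[N\mid v,u]}{\eta^2b_n}=\chi(s)f\big(\Delta(s)/\sqrt n\big)+o_\ep(1).
\end{equation}

Fix a good pair and an integer $L\ge1$. For large $n$, the stack $s$ has more than $|\cR(v)|+L$ burgers of each type. So $s':=s\cdot v$ is a stack with the same first $L$ letters as $s$. Let
\[
\xi:=-\frac{\Delta(w)}{\sqrt n},\qquad B:=\frac{\Delta(s')+\Delta(u)}{\sqrt n}-[0,\eta]^2.
\]
Every point of the square $B$ is within $\ep^{1/3}+2\eta$ of $\Delta(s)/\sqrt n$. For $\delta\in(0,\eta/2)$, let $B^+$ and $B^-$ be obtained by moving each side of $B$ outward and inward by $\delta$.

Apply Proposition~\ref{prop-count} to $(s',u,w)$, and note that $N=\#(A\cap W)$. We always have $N\le K(s',w)$, and on the event $\{\ff(w)\le\delta\sqrt n\}$ we have
\begin{equation}\label{eqn-sandwich}
K_L(s,w)\,\one\{\xi\in B^-\}\le N\le K(s',w)\,\one\{\xi\in B^+\}.
\end{equation}
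The upper bound is part (i) of that proposition. For the lower bound, $\xi\in B^-$ implies both hypotheses of part (ii) when $n$ is large. It also implies $A\subset[0,\eta\sqrt n]^2$, by part (i). Finally, each $\zeta\in A$ has $|\zeta|$ even because $|s|\equiv n$, so $A\subset W$.

Now take expectations over $w$. By~\eqref{eqn-EK}, \eqref{eqn-conv} and Proposition~\ref{prop-upper},
\[
0\le\EE\big[K(s',w)-K_L(s,w)\big]\preceq L^{-\theta}b_n.
\]
The variable $K_L(s,w)$ is the sum of the indicators of $L+1$ events. One is that $w$ is burger-free, which has probability $b_{n-m}$. The others are that there is a tie of length $j<L$, which has probability $\frac p2g_j(s)b_{n-m-1-j}$, and $b_{n-m-1-j}\sim b_{n-m}$. Given any one of these events, $w$ consists of an iid word conditioned to be burger-free, followed by at most $L$ letters. By Proposition~\ref{prop-meander}(iii), the pair $(\xi,\ff(w)/\sqrt n)$ then converges in law to $(\sqrt{1-\ep}\,\wh Z(1),0)$, uniformly in $s$. The convergence is uniform over squares because $\wh Z(1)$ has a density.

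Letting $n\to\infty$, then $\delta\to0$, and then $L\to\infty$, we obtain from~\eqref{eqn-sandwich} that for fixed $\ep$,
\[
\frac{\EE[N\mid v,u]}{b_{n-m}}-\chi(s)\,\PP\big(\sqrt{1-\ep}\,\wh Z(1)\in B\big)\to0\qquad(n\to\infty),
\]
uniformly in $s$ and in good $(v,u)$. By the continuity of $f$, the probability here is $\eta^2(f(\Delta(s)/\sqrt n)+o_\ep(1))$. Since $b_{n-m}/b_n\to(1-\ep)^{-\mu}$, this proves~\eqref{eqn-goal}.
\end{proof}

\section{Conclusion of the proofs}\label{sec-conclusion}

We first check that the factor $\chi$ is asymptotically independent of the path. We then prove convergence on $[0,t]$ for $t<2$, and finally control the end of the path.

\subsection{The bottom of the stack}

\begin{lem}\label{lem-bottom}
There is a constant $\bar\chi\in[1,\infty)$ such that for each bounded continuous function $G$ of a path on $[0,1]$,
\[
\EE\big[\chi(X(1,m))\,G(Z^m)\ \big|\ X_1\cdots X_m\text{ is order-free}\big]\to\bar\chi\,\EE G(\wh Z).
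\]
\end{lem}
\begin{proof}
We use the renewal structure of order-free words, as do~\cite{GMS19,GS17}. Call a nonempty order-free word \emph{prime} if it has no shorter nonempty order-free suffix. By repeatedly removing the shortest nonempty order-free suffix, each order-free word factors uniquely into primes. Give a word $v$ the weight $\PP(X_1\cdots X_{|v|}=v)$. No prime is a suffix of another, so the primes have total weight $\Lambda\le1$. Since $\sum_k\Lambda^k=\sum_ma_m=\infty$, in fact $\Lambda=1$.

Let $Y_k$ be the concatenation of the first $k$ terms of an iid sequence of primes with these weights. Each stack $\cR(Y_k)$ is a prefix of the next, and their lengths tend to infinity because $\bH$ is a prime. By~\eqref{eqn-chi}, $\chi(\cR(Y_k))$ converges a.s. Let $\bar\chi$ be the mean of the limit.

Condition on $X_1\cdots X_m$ being order-free, and let $v$ be a product of $k$ primes. The first $k$ prime factors form $v$ with probability $\PP(Y_k=v)a_{m-|v|}/a_m$, which tends to $\PP(Y_k=v)$. Given that they do, the remaining letters are conditioned only to be order-free, so $Z^m\to\wh Z$ in law by Proposition~\ref{prop-meander}(ii). Moreover $\cR(v)$ is then a prefix of $X(1,m)$, so
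\[
|\chi(X(1,m))-\chi(\cR(v))|\preceq(1+|\cR(v)|)^{-\theta}.
\]
The limiting probabilities $\PP(Y_k=v)$ add up to one, so we may sum over $v$ and let $m\to\infty$. Letting $k\to\infty$ gives the lemma.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-main} and~\ref{thm-prob}}

Fix $t\in(0,2)$ and a bounded continuous function $G$ of a path on $[0,t]$. Put $m=\lceil tn\rceil$ and $n'=2n-m$. By the Markov property of the stack,
\[
\EE\big[G(Z^n)\one_{\cE_n}\big]=a_m\,\EE\big[G(Z^n)\,\rho_{n'}(X(1,m))\ \big|\ X_1\cdots X_m\text{ is order-free}\big].
\]
Under this conditioning the stack $s=X(1,m)$ has $|s|\equiv n'$ modulo $2$, and $\Delta(s)/\sqrt{n'}=D(m)/\sqrt{n'}$ converges in law to $\wh Z^t(t)/\sqrt{2-t}\in Q$. By Propositions~\ref{prop-upper} and~\ref{prop-llt}, the difference
\[
\frac{n'}{2b_{n'}}\rho_{n'}(s)-\chi(s)f\big(D(m)/\sqrt{n'}\big)
\]
is bounded and tends to $0$ in probability. Lemma~\ref{lem-bottom} and regular variation now give
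\begin{equation}\label{eqn-limit}
\frac n{a_nb_n}\,\EE\big[G(Z^n)\one_{\cE_n}\big]\to\frac{2\bar\chi}{t^\mu(2-t)^{1+\mu}}\,\EE\bigg[G(\wh Z^t)\,f\bigg(\frac{\wh Z^t(t)}{\sqrt{2-t}}\bigg)\bigg].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-prob}]
Taking $G=1$ and $t=1$ in~\eqref{eqn-limit} gives the first assertion, with $c=2\bar\chi\int f^2$. For the second we may assume that $j:=\lceil\delta n\rceil-1$ is positive. On $\cE_n$, the first $j$ letters are order-free and the last $j$ letters clear the stack left by the others. Hence $\PP(A\cap\cE_n)\le a_j\PP(A)r_j$. By Proposition~\ref{prop-upper} and the first assertion, $a_jr_j\le C_\delta\PP(\cE_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By~\eqref{eqn-limit}, for each $t<2$ the conditional law of $Z^n|_{[0,t]}$ given $\cE_n$ converges to the law of $\wh Z^t$ weighted by a constant times $f(\wh Z^t(t)/\sqrt{2-t})$.

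To control the end of the path, apply Lemma~\ref{lem-chain} to $S_i:=\cC(X_{2n-i+1}\cdots X_{2n})$. On $\cE_n$ we have $|D(2n-i)|=|S_i|$. For $2^{l+1}\le n$, the event $G_l$ depends only on letters with indices in $(n,2n-2^l]$. By Proposition~\ref{prop-upper}, \eqref{eqn-rv} and Theorem~\ref{thm-prob},
\[
\PP(G_l\cap\cE_n)\le a_n\PP(G_l)\,r_{2^l}\preceq(n2^{-l})^2\,\PP(G_l)\,\PP(\cE_n).
\]
Therefore, for each $\ep>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\sup_{[2-\delta,2]}|Z^n|>\ep\ \Big|\ \cE_n\Big)=0.
\]
So the conditional laws of $Z^n|_{[0,2]}$ are tight. They converge to the law of a continuous process which vanishes at $0$ and $2$, and whose restriction to each $[0,t]$ is the weighted meander above.

By (B2) this process satisfies (E1). Let $0<t_1<t_2<t<2$. Again by (B2), given the meander $\wh Z^t$ on $[0,t_1]\cup[t_2,t]$, its restriction to $[t_1,t_2]$ is a bridge conditioned to stay in $Q$. Weighting by a function of $\wh Z^t(t)$ does not change this conditional law. Letting $t\uparrow2$ gives (E2), so the limit is $\dot Z$.
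\end{proof}

\subsection{Proof of Corollary~\ref{cor-cone}}

Suppose first that $a>r$. We use the following consequence of~\cite[Theorem~1.8]{GMS19}: without conditioning, $(Z^n,\tau_n^{a,r})\to(Z,\tau^{a,r}(Z))$ in law.

Take $\delta<1\wedge(a-r)$. The variable $\Phi_n:=\tau_n^{a,r}\wedge(2-\delta)$ is determined by the letters with indices in $[\delta n,(2-\delta)n]$. Likewise $\Phi(Z):=\tau^{a,r}(Z)\wedge(2-\delta)$ is a measurable function of the increments of $Z$ on $[\delta,2-\delta]$. Given $\ep>0$, choose a bounded continuous function $\Psi$ of these increments with $\EE|\Phi(Z)-\Psi(Z)|<\ep$.

Let $\check Z^n$ be the increments of $Z^n$ on $[\delta,2-\delta]$ computed from those letters alone, with each unfilled $\oF$ read as $\oh$. By Lemma~\ref{lem-fewF} they differ from the true increments by $o(1)$ in probability, and by Theorem~\ref{thm-prob} the same holds given $\cE_n$. Without conditioning we have $\EE|\Phi_n-\Psi(\check Z^n)|<\ep$ for large $n$, so
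\[
\EE\big[|\Phi_n-\Psi(\check Z^n)|\ \big|\ \cE_n\big]\le C_\delta\ep.
\]
Theorems~\ref{thm-main} and~\ref{thm-prob} also show that the law of the increments of $\dot Z$ on $[\delta,2-\delta]$ is at most $C_\delta$ times the corresponding law for $Z$. Hence $\EE|\Phi(\dot Z)-\Psi(\dot Z)|\le C_\delta\ep$. Apply Theorem~\ref{thm-main}, and let $\ep\to0$ and then $\delta\to0$. This proves the corollary for any finite set of pairs with $a>r$.

Now let $a\le r$. On $\cE_n$, if $\tau_n^{a,r}\ne\tau_n^{r+\delta,r}$ then some $X_i=\oF$ has $rn\le i\le(r+\delta)n$ and $\phi(i)\le\delta n+1$. As $|D(i)|\le|D(\phi(i))|$, this forces $\min_{[r,r+\delta]}|Z^n|\le\max_{[0,2\delta]}|Z^n|$ for large $n$. The same inequality holds for $\dot Z$ if $\tau^{a,r}(\dot Z)\ne\tau^{r+\delta,r}(\dot Z)$. By Theorem~\ref{thm-main} and (E1), both events have vanishing probability as $n\to\infty$ and then $\delta\to0$. This reduces the claim to the first case.\qed

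\appendix
\section{Proof of Proposition~\ref{prop-meander}}\label{sec-app}

The results here are known. We prove them from Theorem~\ref{thm-shef}, Lemma~\ref{lem-chain} and (B1), so that the proof of Theorem~\ref{thm-main} is complete as it stands. The first lemma is due to Sheffield~\cite{She16}.

\begin{lem}\label{lem-fewF}
$n^{-1/2}\ff(X_1\cdots X_n)\to0$ in probability.
\end{lem}
\begin{proof}
As $n\to\infty$, the orders of $X(1,n)$ build up an infinite word. Each time an $\oF$ is appended to it, $X(1,n)$ has no burgers and the process starts afresh. So either this word a.s.\ has finitely many $\oF$'s, and we are done, or it is a concatenation of iid pieces, each ending with its only $\oF$.

If the pieces had finite mean length, $\oh$ would have a positive limiting frequency. By~\eqref{eqn-dict}, the ratio $\min_{[0,n]}d/\min_{[0,n]}d^*$ would then eventually exceed a deterministic positive constant, which contradicts Theorem~\ref{thm-shef}. So the mean is infinite and $\oF$ has frequency zero. Now use~\eqref{eqn-tight}.
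\end{proof}

We treat the two directions of time together. In the \emph{forward} case let $\Xi(j):=D(j)$ and $w_{i,j}:=X_{i+1}\cdots X_j$. In the \emph{backward} case let $\Xi(j):=D(-j)$ and $w_{i,j}:=X_{-j+1}\cdots X_{-i}$. Let $A_n$ be the event that $\Xi$ stays in $\overline Q$ on $[0,n]$, and let $p_n:=\PP(A_n)$. By~\eqref{eqn-dict}, $A_n$ says that $w_{0,n}$ is order-free in the forward case and burger-free in the backward case. So $p_n$ is $a_n$ or $b_n$. On $A_n$ we have $|\Xi(j)|=|\cC(w_{0,j})|$ for $j\le n$.

\begin{lem}\label{lem-doubling}
There is a constant $C$ such that $p_j\le C(n/j)^Cp_n$ for $1\le j\le n$.
\end{lem}
\begin{proof}
This is a separation argument in the style of Kesten~\cite{Kes87} and Lawler~\cite{Law96}. Consider the reduction of $w_{2^{k-1},2^k}$. In the forward case, let $2^{(k-1)/2}N_k$ be its number of orders, and let $2^{k/2}M_k$ be the smaller of its numbers of $\bH$'s and $\bC$'s. In the backward case use its number of burgers, and its numbers of $\oh$'s and $\oc$'s. In both cases
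\[
A_{2^k}\cap\{N_{k+1}\le M_k\}\subset A_{2^{k+1}}.
\]
The pairs $(N_k,M_k)$ are independent. By~\eqref{eqn-dict}, Theorem~\ref{thm-shef} and Lemma~\ref{lem-fewF}, they converge in law to
\[
\Big(-\min_{[0,1]}U-\min_{[0,1]}V,\quad 2^{-1/2}\min\big\{U(1)-\min_{[0,1]}U,\ V(1)-\min_{[0,1]}V\big\}\Big).
\]
The second coordinate is a.s.\ positive, and Brownian motion has full support. So we can choose $c_0,\ep,c_1\in(0,1)$ and $k_0\ge4$, in this order, such that for $k\ge k_0$,
\[
\PP(N_k\le1\le M_k)\ge c_0,\qquad\PP(M_k<\ep)\le c_0/2,\qquad\PP(N_k\le\ep,\ M_k\ge1)\ge c_1.
\]
Put $q_k:=p_{2^k}$ and $q_k^*:=\PP(A_{2^k},\,M_k\ge\ep)$. For $k_0\le j\le k$ we have
\[
q_k\le q_k^*+\tfrac12c_0\,q_{k-1},\qquad q_{k+1}\ge c_1c_0^{k-j}q_j^*.
\]
An alternating word shows that $q_{k_0}^*>0$. Iterating the first inequality and then using the second,
\[
q_k\preceq\sum_{j=k_0}^k(c_0/2)^{k-j}q_j^*\le\frac2{c_1}q_{k+1}.
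\]
The lemma follows since $p_n$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-meander}]
For the walk $S_j=\cC(w_{0,j})$ we have $\PP(G_l\cap A_n)\le p_{2^l}\PP(G_l)$. By Lemmas~\ref{lem-chain} and~\ref{lem-doubling}, for each $\ep>0$,
\begin{equation}\label{eqn-start}
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\max_{j\le\delta n}|\Xi(j)|>\ep\sqrt n\ \Big|\ A_n\Big)=0.
\end{equation}
Write $m=\lfloor\delta n\rfloor$. On $A_n$ we have $\ff(w_{0,n})\le|\Xi(m)|+\ff(w_{m,n})$. Given $A_n$, the law of $w_{m,n}$ is at most $p_m/p_n$ times its unconditioned law. So~\eqref{eqn-start} and the two lemmas above give
\begin{equation}\label{eqn-fewF}
n^{-1/2}\ff(w_{0,n})\to0\quad\text{in probability, given }A_n.
\end{equation}

Fix $\ep\in(0,1/2)$ and let $H_n:=A_m\cap\{\max_{j\le m}|\Xi(j)|\le\ep\sqrt n\}$. This event is determined by $w_{0,m}$. By~\eqref{eqn-start} we can choose $\delta\le\ep$ so that $\PP(H_n\mid A_n)\ge1-\ep$ for large $n$. Then $\PP(H_n\mid A_m)$ and $\PP(A_n\mid H_n)$ are both at least $(1-\ep)p_n/p_m$, which is bounded below.

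Pass to a subsequence along which the law of $\Xi(m)/\sqrt n$ given $H_n$ converges, say to $\nu$. We claim that, given $H_n$, the law of $(\Xi(m+nt)/\sqrt n)_{t\ge0}$ converges to $\PP^\nu:=\int\PP^z\,\nu(dz)$.
\begin{itemize}
\item In the forward case, recompute the increments after time $m$ using an independent copy of $(X_i)_{i\le m}$. The new increments have the unconditioned law and are independent of $w_{0,m}$. Up to time $j$ they differ from the true ones by at most $2\ff(w_{m,j})$, which is negligible by Lemma~\ref{lem-fewF}.
\item In the backward case, the increments after time $m$ are already independent of $w_{0,m}$. The point $\Xi(m)$ is within $\ff(w_{0,m})$ of $-\Delta(w_{0,m})$, and this error is negligible by~\eqref{eqn-fewF}.
\end{itemize}
In both cases the claim follows from Theorem~\ref{thm-shef}.

Brownian motion leaves $\overline Q$ immediately after it hits $\partial Q$, and $T$ has no atoms in $(0,\infty)$. So we may condition further on $A_n$. Given $A_n\cap H_n$, the law of the above process on $[0,1-\delta]$ converges to $\PP^\nu(\,\cdot\mid T>1-\delta)$, and for $t\ge1$,
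\[
\PP(A_{\lfloor tn\rfloor}\mid A_n\cap H_n)\to\PP^\nu(T>t-\delta\mid T>1-\delta).
\]
These limits are mixtures of the corresponding quantities for starting points $z\in Q$ with $|z|\le\ep$. By (B1) and Brownian scaling, as $\ep\to0$ they tend to the law of $\wh Z$ and to $t^{-\mu}$, uniformly in $\nu$.

Removing $H_n$ from the conditioning changes probabilities by at most $\ep$. On $H_n$, the omitted initial piece of the rescaled path has size and duration at most $\ep$. Hence $p_{\lfloor tn\rfloor}/p_n\to t^{-\mu}$, and given $A_n$ the path $(\Xi(nt)/\sqrt n)_{t\in[0,1]}$ converges in law to $\wh Z$. This proves (i) and (ii). In the backward case $|\Xi(n)+\Delta(w_{0,n})|=\ff(w_{0,n})$, so (iii) follows from~\eqref{eqn-fewF}.
\end{proof}

\end{document}
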